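\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\boldsymbol c}
\newcommand{\ce}{\mathcal E}
\newcommand{\ct}{\mathcal T}
\newcommand{\cv}{\mathcal V}
\newcommand{\cp}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bn}{\bar\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Conformally invariant operators on submanifolds]{M\"obius Structures, Infinite-Order Ambient Metrics, and Conformally Invariant Operators on Submanifolds}
\author{Claude}
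\date{Autonomous unpublished manuscript}

\begin{abstract}
On conformal manifolds of even dimension the Fefferman--Graham ambient metric is determined only to finite order, and many conformally invariant operators on the sphere have no curved analog. We show that both failures disappear on submanifolds. Every even dimensional submanifold of positive codimension in a conformal manifold carries a natural ambient metric defined to infinite order. As a consequence, every conformally invariant polynomial differential operator on the sphere, linear or not and between arbitrary homogeneous vector bundles, has an extrinsically-coupled curved analog in every codimension. The embedding enters through a single symmetric two-tensor, which generalizes the M\"obius structure of a surface and uses the least possible number of normal derivatives. Conversely, this tensor can be recovered from the first missing Laplacian power. Hence any data that yield a curved analog of that one operator yield curved analogs of all of them.
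\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold of dimension $n\geq3$, $n\neq 4$, the conformally invariant cube of the Laplacian~\cite{GJMS} has the form
\begin{equation}\label{P6}
P_6=\Delta^3+\frac{16}{n-4}\,B^{ab}\nabla_a\nabla_b+\cdots,
\end{equation}
where $B$ is the Bach tensor. Graham~\cite{Gr} proved that the pole cannot be removed: although $\Delta^3$ is M\"obius invariant on $\R^4$, no natural conformally invariant operator on four-manifolds has this leading part. Gover and Hirachi~\cite{GH} proved the same for $\Delta^k$ whenever $n\geq4$ is even and $k>n/2$.

The difficulty can be seen holographically. The operators of~\cite{GJMS} are built from the Poincar\'e metric
\begin{equation}\label{normal}
h=\frac{dr^2+g_r}{r^2},\qquad g_r=g+r^2g_2+r^4g_4+\cdots,
\end{equation}
or equivalently from the ambient metric, which is a cone over $h$. For odd $n$, the Einstein equation determines every coefficient in~\eqref{normal}. For even $n$, it is obstructed at order $r^n$ and leaves the trace-free part of $g_n$ undetermined~\cite{FG}. The same threshold limits the ambient construction of nonlinear and multilinear operators~\cite{Al,CLY}. The general existence theorem of Eastwood and Slov\'ak~\cite{ES}, for linear operators between irreducible bundles, also omits an infinite family in each even dimension.

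An embedding changes the situation. Using the singular Yamabe problem, Gover and Waldron constructed conformal Laplacian powers of every order along hypersurfaces~\cite{GW1,GW2}. Blitz, Gover and Waldron~\cite{BGW} studied the first two that have no intrinsic counterpart: a fourth order operator on surfaces and a sixth order operator on four-manifolds. They traced the former to the M\"obius structure induced by the embedding. For the latter they found, in the Poincar\'e--Einstein case, that the bulk Bach tensor replaces the singular tensor in~\eqref{P6}, and they indicated that a general mechanism is at work. In higher codimension, Case, Graham and Kuo~\cite{CGK} obtained Laplacian powers from minimal submanifolds. For even $n$ these stop at order $n+2$, and the associated extrinsic ambient space is again determined only to finite order~\cite{CKLTY}.

This leaves the basic question of which operators on the sphere survive on submanifolds. We prove that all of them do.

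Write $S^n=G/P$, where $G$ is the M\"obius group. (One may also take its identity component or the spin cover of that, in which case $n$-manifolds are assumed oriented or spin.) A \emph{flat operator} is a $G$-equivariant differential operator between homogeneous vector bundles that is polynomial in the jets of its argument. The bundles need not be irreducible, so operators with several arguments and operators on tractors are included.

\begin{definition}
An \emph{extrinsically-coupled curved analog} of a flat operator $D$ is a natural, conformally invariant differential operator between the corresponding bundles over $\Sigma$, defined for all embeddings $\Sigma^n\hookrightarrow(M^d,\cc)$, that equals $D$ for a round sphere $S^n\subset S^d$.
\end{definition}

Our central result is the following.

\begin{theorem}\label{main}
Let $2\leq n<d$. Every flat operator on $S^n$ has an extrinsically-coupled curved analog, which depends only on the $n$-jet of the metric of $M$ along $\Sigma$. If the operator is linear, this analog can be twisted, retaining conformal invariance, by the normal bundle or by any vector bundle with connection over $M$.
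\end{theorem}

The theorem covers all the operators omitted in~\cite{ES}, among them the higher odd powers of the Dirac operator. It also covers the Ovsienko--Redou operators of every order~\cite{OR}, and conformally equivariant quantization whenever this exists on the sphere~\cite{DLO}. For even $n\geq4$ the $n$-jet cannot be replaced by the $(n-1)$-jet; see Proposition~\ref{sharp}.

Behind Theorem~\ref{main} is a continuation of the expansion~\eqref{normal} past the obstruction. Put
\[
E(h):=\Ric(h)+nh .
\]
Even metrics, their equivalence and the notation $O(r^s)$ are explained in Section~\ref{back}.

\begin{theorem}\label{ambient}
Let $n$ be even and $2\leq n<d$. A conformal embedding $\Sigma^n\hookrightarrow(M^d,\cc)$ naturally determines, to infinite order and up to equivalence, an even metric $h$ with conformal infinity $(\Sigma,\cc_\Sigma)$. It has the following properties.
\begin{enumerate}[(i)]
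\item $E(h)=O(r^n)$ and $\tr E(h)=O(r^{n+2})$.
\item The Euler--Lagrange equation of $\int|E(h)|^2$ holds to infinite order.
\item If $\Sigma$ is a round sphere in $S^d$, then $h$ is hyperbolic. If $\Sigma$ is the conformal infinity of a smoothly compactified Poincar\'e--Einstein metric $g^o$ in $\cc$, then $h=g^o$.
\end{enumerate}
\end{theorem}

The embedding enters $h$ only through the trace-free part $\kappa$ of $g_n$. We call a tensor with the transformation law of $\kappa$ a \emph{M\"obius structure}, since for $n=2$ this is the classical notion~\cite{Cal}. The next result shows that such a structure is exactly what an even dimensional conformal manifold lacks.

\begin{theorem}\label{equiv}
Let $(\Sigma,\cc_\Sigma)$ be a conformal manifold of even dimension $n$.
\begin{enumerate}[(i)]
\item Given a M\"obius structure, every flat operator has a conformally invariant curved analog whose coefficients are natural in $g$ and $\kappa$.
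\item Conversely, every linear differential operator $\Gamma(\ce\Sigma[1])\to\Gamma(\ce\Sigma[-n-1])$ with principal part $\bar\Delta^{n/2+1}$ determines a M\"obius structure by a universal local formula. The flat operator determines the standard structure on $S^n$.
\end{enumerate}
Hence any local data that yield a curved analog of $\Delta^{n/2+1}$ yield curved analogs of all flat operators.
\end{theorem}

We record two applications. The first extends the intrinsic sequence of Laplacian powers without changing its existing members.

\begin{corollary}\label{powers}
Let $n$ be even. In every positive codimension and for every $k\geq1$, there is a natural, formally self-adjoint, conformally invariant operator
\[
P_{2k}=\bar\Delta^k+\cdots:\Gamma(\ce\Sigma[k-\tfrac n2])\longrightarrow\Gamma(\ce\Sigma[-k-\tfrac n2]).
\]
For $k\leq n/2$ it is the intrinsic operator of~\cite{GJMS}.
\end{corollary}

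The second concerns the passage from M\"obius invariance to Weyl invariance in field theory, which can fail intrinsically~\cite{KM}.

\begin{corollary}\label{actions}
Every $G$-invariant polynomial local action functional on $S^n$, $n\geq2$, with no constant term extends to a conformally invariant local action functional on $n$-dimensional submanifolds of any positive codimension.
\end{corollary}

The proof of Theorem~\ref{main} has three steps. We first take the metric induced on the Graham--Witten minimal extension of $\Sigma$, as in~\cite{CGK}, and make it asymptotically Einstein by a covariant iteration. Covariance is what fixes the coefficient left free by the Einstein equation. We then continue the expansion by a fourth order equation. Finally, we use geodesics of the ambient metric to identify $\Sigma$, to infinite order at each point, with the model sphere. This identification is canonical up to $P$, so it transports every flat operator.

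Several ingredients have precedents. The tensor $\kappa$ corresponds to the ambiguity tensor of Graham and Hirachi~\cite{GrH}. From a choice of that tensor they constructed an infinite-order inhomogeneous ambient metric with logarithmic terms, and our second step is a direct, logarithm-free alternative to their construction. Curvature-squared equations with repeated indicial roots are familiar from critical gravity~\cite{LP}. Ambient geodesics between points of the cone were used to build two-point invariants in~\cite{PSW}.

We note the limits of these results. The metric $h$ is not Einstein in general, as the obstruction tensor forbids this. Curved analogs are not unique, ours are given by an algorithm rather than a closed formula, and the construction need not respect composition of operators.

\subsection{Riemannian conventions}
All structures are smooth and $\cc$ is Riemannian. We write $g$ for a metric in the induced conformal class $\cc_\Sigma$, $\bn$ for its Levi-Civita connection, and $\bar\Delta=\bn^a\bn_a$. The unbarred symbols $\nabla$ and $\Delta$ refer from now on to $h$. A ring over a tensor denotes its trace-free part.

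A tensor along $\Sigma$ is \emph{natural} if it is a universal polynomial in the curvature of $M$, the second fundamental form, and their covariant derivatives. Naturality in $g$ and $\kappa$ is defined in the same way, and an operator is natural if its coefficients are. The \emph{degree} of a monomial counts two for each curvature, one for each second fundamental form or covariant derivative, and $n$ for each $\kappa$. It can be read off from the behavior under constant rescalings of the metric.

\section{Background}\label{back}

We denote by $\ce\Sigma[w]$ the bundle of conformal densities of weight $w$. The standard tractor bundle $\ct\to\Sigma$ has rank $n+2$, a Lorentzian metric $\langle\cdot,\cdot\rangle$, and a canonical null section $X$ of $\ct[1]$~\cite{BEG}. These objects exist also for $n=2$, and we shall not need the tractor connection. Let $\ell_x\subset\ct_x$ be the ray defined by $X$.

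View $G$ as acting on $\R^{n+1,1}$, with $P$ the stabilizer of a null ray $\ell_0$. The isometries $u:\R^{n+1,1}\to\ct_x$ with $u\ell_0=\ell_x$ form a principal $P$-bundle $\cp\to\Sigma$. In the oriented and spin cases we pass to the corresponding reduction or cover. A homogeneous bundle $G\times_P\mathbb E$ over $S^n$ corresponds to the bundle $\cp\times_P\mathbb E$ over $\Sigma$, whose sections are $P$-equivariant functions $\cp\to\mathbb E$.

\subsection{Even metrics}
In this subsection $n$ may have either parity. We work on $\Sigma\times\R$ with formal power series in the coordinate $r$, and call an object \emph{even} if it is invariant under $r\mapsto-r$. An \emph{even metric} with conformal infinity $\cc_\Sigma$ is a tensor $h$ such that $r^2h$ is an even formal Riemannian metric for which, along $\Sigma$, $|dr|=1$ and the induced metric lies in $\cc_\Sigma$. An \emph{equivalence} is a formal diffeomorphism
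\begin{equation}\label{diffeo}
(x,r)\longmapsto\big(x'(x,r^2),\,r\,a(x,r^2)\big),\qquad x'(x,0)=x,\quad a(x,0)>0 .
\end{equation}
For each $g\in\cc_\Sigma$, a unique equivalence puts $h$ in the normal form~\eqref{normal}; see~\cite[Chapter 4]{FG}.

Let $e_0=r\partial_r$, and let $e_1,\dots,e_n$ be $r$ times a $g$-orthonormal frame. Components of tensors refer to this frame, with $i,j\geq1$. A tensor is $O(r^s)$ if its components are. A component of an even tensor is an even or odd series according to the parity of its number of nonzero indices. We refer to this fact as \emph{parity}.

Equivalences and covariant differentiation preserve the condition $O(r^s)$. A change of $h$ by $O(r^s)$, $s>0$, changes its curvature and the derivatives of its curvature by $O(r^s)$. The normal form is found by solving the eikonal equation for $r$ and following its gradient. Hence, if $m$ is even and two even metrics differ by $O(r^{m+1})$, then the normalizing series $x',a$ agree modulo $r^{m+2}$, and so do the series $g_r$.

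For $h$ in normal form we have, modulo $O(r^2)$,
\begin{equation}\label{frame}
\nabla_{e_0}e_0=\nabla_{e_0}e_i=0,\qquad \nabla_{e_i}e_0=-e_i,\qquad \nabla_{e_i}e_j=\delta_{ij}e_0+r\,\Gamma_{ij}^ke_k ,
\end{equation}
where $\Gamma$ denotes the connection coefficients of $g$. The sectional curvatures are $-1+O(r^2)$, so $E(h)=O(r^2)$. For a symmetric two-tensor $T=O(r^s)$, Equation~\eqref{frame} gives
\begin{align}
(\Div T)_0&=(s-n)T_{00}+\textstyle\sum_iT_{ii}+O(r^{s+1}),\label{div0}\\
(\Div T)_j&=(r\partial_r-n-1)T_{0j}+r\,\bn^iT_{ij}+O(r^{s+2}).\label{divj}
\end{align}

A linear differential operator $A$ built naturally from $h$ has an \emph{indicial family} $A(s)$, defined by $A(r^st)=r^sA(s)t+O(r^{s+1})$ for tensors $t$ with $r$-independent components. It is algebraic in $t$ and polynomial in $s$. Indicial families multiply under composition. Since the volume form behaves like $r^{-n-1}dr$, the formal adjoint satisfies $A^*(s)=A(n-s)^{\mathsf T}$.

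Let $L$ be the linearization of $E$. With primes for $r$-derivatives and traces taken with $g_r$, the standard formulas for the Ricci tensor of~\eqref{normal} are
\begin{align*}
2E|_{T\Sigma}&=-g_r''+g_r'g_r^{-1}g_r'-\tfrac12(\tr g_r')g_r'+r^{-1}\big[(n-1)g_r'+(\tr g_r')g_r\big]+2\Ric(g_r),\\
2E(\partial_r,\partial_r)&=-\tr g_r''+\tfrac12|g_r'|^2+r^{-1}\tr g_r' .
\end{align*}
Call $k$ \emph{tangential} if $k_{00}=k_{0j}=0$, and write $k_{ij}=\mathring k_{ij}+\phi\,\delta_{ij}$. For such $k$, the tensor $L(s)k$ has no mixed components, and
\begin{equation}\label{indicial}
\begin{split}
(L(s)k)_{ij}&=-\tfrac12s(s-n)\,\mathring k_{ij}-\tfrac12s(s-2n)\,\phi\,\delta_{ij},\\
(L(s)k)_{00}&=-\tfrac12ns(s-2)\,\phi .
\end{split}
\end{equation}
In particular $\tr L(s)k=-ns(s-n-1)\phi$.

\subsection{Conformal embeddings}
We use two known results.

\begin{theorem}[Fefferman--Graham~\cite{FG}]\label{FGthm}
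A conformal manifold $(M^d,\cc)$, $d\geq3$, is the conformal infinity of an even metric $h_M$ with $\Ric(h_M)+d\,h_M=O(r^d)$, unique up to equivalence modulo $O(r^d)$. If $d$ is odd, there is an even metric that is Einstein to infinite order, unique up to equivalence. The normal form coefficients so determined are natural.
\end{theorem}

\begin{theorem}[Graham--Witten~\cite{GrW}; see also~\cite{GR,CGK}]\label{GWthm}
Let $\Sigma^n\hookrightarrow M^d$ with $n<d$ and $n$ even, and choose coordinates $(x,y)$ with $\Sigma=\{y=0\}$. There is a formal submanifold $Y=\{y=y(x,r)\}$ of $M\times\R$, with $y(x,r)$ even in $r$ and $y(x,0)=0$, whose mean curvature vector for $h_M$ is $O(r^{n+1})$. The series $y(x,r)$ is unique modulo $r^{n+2}$. The induced metric $h_Y$ is an even metric with conformal infinity $\cc_\Sigma$, and its normal form coefficients through order $r^n$ are natural.
\end{theorem}

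Since $d\geq n+1$, the ambiguity in $h_M$ is $O(r^{n+1})$. It therefore does not affect the condition on $Y$, and it changes $h_Y$ by $O(r^{n+1})$. The ambiguity in $y(x,r)$ also changes $h_Y$ by $O(r^{n+1})$. An equivalence of $M\times\R$ carries $Y$ to a submanifold of the same kind. Thus
\begin{equation}\label{input}
\text{the conformal embedding determines $h_Y$ up to equivalence modulo $O(r^{n+1})$.}
\end{equation}
This is where positive codimension is used.

\section{M\"obius structures}\label{mob}

Throughout this section $n$ is even.

\begin{definition}
A \emph{M\"obius structure} on $(\Sigma,\cc_\Sigma)$ is a class of even metrics with this conformal infinity that satisfy
\begin{equation}\label{mobius}
E(h)=O(r^n),\qquad \tr E(h)=O(r^{n+2}),
\end{equation}
taken up to equivalence and modulo $O(r^{n+1})$. The \emph{standard} structure on $S^n$ is the class of the hyperbolic metric.
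\end{definition}

By parity, the conditions~\eqref{mobius} are unaffected by even changes of order $r^{n+1}$. The metric $h_Y$ is known to the right accuracy but does not satisfy them. One cannot just overwrite its low order coefficients in a normal form, because the resulting class would depend on $g$. The next lemma makes the correction covariantly.

\begin{lemma}\label{newton}
There is a map $\mathsf N$ on even metrics that preserves the conformal infinity and has the following properties.
\begin{enumerate}[(i)]
\item It commutes with equivalences and fixes Einstein metrics.
\item If $h'-h=O(r^{n+1})$, then $\mathsf N(h')-\mathsf N(h)=O(r^{n+1})$.
\item $E(\mathsf N(h))$ is trace-free and $O(r^n)$.
\item The normal form coefficients of $\mathsf N(h)$ are natural in those of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\varphi=O(r^s)$ with $s>0$, replacing $h$ by $e^{2\varphi}h$ changes $\tr E$ by
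\[
-2n(s+1)(s-n-1)\varphi+O(r^{s+1}).
\]
The coefficient is nonzero for even $s$. Hence there is a unique even series $\varphi=O(r^2)$ such that $\mathsf Y(h):=e^{2\varphi}h$ has $\tr E=0$. Moreover $\varphi=O(r^s)$ whenever $\tr E(h)=O(r^s)$. For $s=2,4,\dots,n-2$ put
\[
\mathsf N_s(h):=\mathsf Y\Big(h+\frac{2}{s(s-n)}E(h)\Big),
\]
and let $\mathsf N:=\mathsf N_{n-2}\circ\cdots\circ\mathsf N_2\circ\mathsf Y$. Each factor has Properties (i), (ii) and (iv).

For (iii), suppose that $\tr E=0$ and $E=O(r^s)$ with $s$ even. The Bianchi identity gives $\Div E=0$. Equation~\eqref{div0} then reads $(s-n-1)E_{00}=O(r^{s+1})$. By parity,
\begin{equation}\label{shape}
E\ \text{ is tangential and trace-free modulo } O(r^{s+1}).
\end{equation}
If $2\leq s\leq n-2$, Equation~\eqref{indicial} shows that $h+\frac2{s(s-n)}E$ has $E=O(r^{s+1})$. The trace of this error is $O(r^{s+2})$ by parity, so $\mathsf Y$ changes the metric only by $O(r^{s+2})$. Thus $E(\mathsf N_s(h))$ is $O(r^{s+1})$, trace-free and divergence-free. Only its mixed components can appear at order $r^{s+1}$, and in~\eqref{divj} these carry the nonzero factor $s-n$. Hence $E(\mathsf N_s(h))=O(r^{s+2})$, and (iii) follows by induction.
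\end{proof}

\begin{lemma}\label{affine}
Fix $g\in\cc_\Sigma$. For any M\"obius structure, $g_2,\dots,g_{n-2}$ and $\tr g_n$ are given by universal natural expressions in $g$. The structure is determined by $\kappa:=\mathring g_n$, which is arbitrary. M\"obius structures form an affine space over $\Gamma(\odot^2_\circ T^*\Sigma[2-n])$.
\end{lemma}

\begin{proof}
By~\eqref{indicial}, the conditions~\eqref{mobius} determine $\mathring g_s$ for $s<n$ and $\tr g_s$ for $s\leq n$ in terms of lower coefficients. They are preserved when a trace-free tensor $\dot\kappa$ is added to $g_n$, and they have a solution by Lemma~\ref{newton}. Such an addition changes $h$ by $r^{n-2}\dot\kappa$. The normal form coordinate for $\Omega^2g$ is $\Omega r+O(r^3)$, so in that scale the same change is described, modulo $O(r^{n+1})$, by $\Omega^{2-n}\dot\kappa$.
\end{proof}

\begin{theorem}\label{induced}
A conformal embedding $\Sigma^n\hookrightarrow(M^d,\cc)$ with $n<d$ determines the M\"obius structure $[\mathsf N(h_Y)]$. Its tensor $\kappa$ is natural of degree $n$, and so depends only on the $n$-jet of the metric of $M$ along $\Sigma$.
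\end{theorem}

\begin{proof}
The class is well defined by~\eqref{input} and Lemma~\ref{newton}. Naturality follows from Theorem~\ref{GWthm} and Lemma~\ref{newton}. A constant rescaling of lengths rescales $r$ by the same factor, so the coefficient of $r^n$ has degree $n$.
\end{proof}

\begin{example}\label{PE}
Let $\Sigma$ be the conformal infinity of a smoothly compactified Poincar\'e--Einstein metric $g^o=r^{-2}(dr^2+g_r)$ in $\cc$, so that $d=n+1$. Since $n$ is even, the series $g_r$ is even~\cite{FG}. The warped product $dt^2+\cosh^2\!t\;g^o$ is Einstein. In the coordinates $y=r\tanh t$ and $z=r/\cosh t$ it equals
\[
\frac{dz^2+dy^2+g_{\sqrt{y^2+z^2}}}{z^2}.
\]
This is even in $z$ and has conformal infinity $[dy^2+g_y]$, so it serves as $h_M$ to infinite order along $\Sigma$. The slice $Y=\{y=0\}$ is totally geodesic, with induced metric $g^o$. Hence the induced M\"obius structure is $[g^o]$.
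\end{example}

\section{Ambient metrics to infinite order}

For even $n$, the Einstein equation can fail to hold beyond~\eqref{mobius} in two ways. The obstruction tensor may be nonzero, and $\kappa$ may violate the Fefferman--Graham divergence constraint. Both are accommodated by passing to the gradient of $\frac12\int|E|^2$, namely
\[
F(h)_{ab}:=(L^*E)_{ab}-E_{ac}E^c{}_b+\tfrac14|E|^2h_{ab}.
\]
Diffeomorphism invariance gives $\Div F=0$.

\begin{theorem}\label{extend}
Let $n$ be even. Every M\"obius structure contains an even metric with $F(h)=0$, unique up to equivalence. Each coefficient $g_s$ is natural in $g$ and $\kappa$, of degree $s$.
\end{theorem}

\begin{proof}
Applying $\mathsf Y$, choose a representative with $\tr E=0$ and put it in normal form. We first show that
\begin{equation}\label{start}
F=O(r^{n+2}).
\end{equation}
By~\eqref{shape} and parity, modulo $O(r^{n+2})$ we have
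\[
E_{ij}=r^nt_{ij},\qquad E_{0j}=r^{n+1}t_j,\qquad E_{00}=0,
\]
with $t_{ij}$ trace-free. The term $t_j$ drops out of~\eqref{divj}, so $\Div E=0$ gives $\bn^it_{ij}=0$.

On divergence-free tensors $L^*=\frac12\Delta_L+n$, where $\Delta_L$ is the Lichnerowicz Laplacian. Since $E$ is trace-free, the sectional curvatures are $-1+O(r^2)$, and $2n\geq n+2$, we obtain
\[
2F=-(\Delta+2)E+O(r^{n+2}).
\]
By~\eqref{frame}, the indicial family of $\Delta+2$ is $s(s-n)$ on tangential trace-free tensors and $(s+1)(s-n-1)$ on mixed tensors. These vanish at $s=n$ and $s=n+1$, respectively. The only other contribution below order $r^{n+2}$ is the mixed term $2r^{n+1}\bn^it_{ij}$, which is zero. This proves~\eqref{start}.

Now suppose that $F(h)=O(r^s)$ for an even $s\geq n+2$. Adding a tensor $k$ to $g_s$ changes $F$ by
\[
r^s(L^*L)(s)k+O(r^{s+1}),
\]
since all other terms are at least quadratic in $k$ or contain a factor of $E=O(r^2)$ or its derivatives. Put $p=s(s-n)$. For tangential $k$ and $k'$, Equation~\eqref{indicial} gives
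\begin{align*}
\big\langle(L^*L)(s)k,k'\big\rangle
&=\big\langle L(s)k,\,L(n-s)k'\big\rangle\\
&=\tfrac14\,p^2\,\langle\mathring k,\mathring k'\rangle+\tfrac n4\,p\,\big((n+1)p-4n\big)\,\phi\phi' .
\end{align*}
As $p\geq8$, this form is positive definite. So exactly one choice of $g_s$ makes the components $F_{ij}$ vanish at order $r^s$. With that choice, $\Div F=0$ and~\eqref{div0} force $F_{00}$ to vanish at order $r^s$, because $s\neq n$. For the same reason,~\eqref{divj} then forces $F_{0j}$ to vanish at order $r^{s+1}$. Hence $F=O(r^{s+2})$.

Induction gives a solution, and shows that it is the only one in normal form with the given coefficients $g,g_2,\dots,g_n$. Any two solutions in the same M\"obius structure can be put in this normal form, so they are equivalent. The recursion gives naturality, and scaling gives the degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ambient}]
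Apply Theorem~\ref{extend} to the M\"obius structure of Theorem~\ref{induced}. This gives (i) and (ii). Einstein metrics are fixed by $\mathsf N$ and solve $F=0$. For a round sphere we may take $h_M$ hyperbolic and $Y$ totally geodesic. Together with Example~\ref{PE}, this gives (iii).
\end{proof}

Connections can be continued in the same way. For even connections on $\Sigma\times\R$, equivalence is understood to include even gauge transformations that are the identity along $\Sigma$.

\begin{proposition}\label{conn}
Let $h$ be the metric of Theorem~\ref{ambient} if $n$ is even, and the even Einstein metric of $(\Sigma,\cc_\Sigma)$ if $n$ is odd. Let $\cv$ be the weighted normal bundle $N\Sigma[-1]$, or the restriction of a bundle with connection over $M$. Then the connection on $\cv$ extends to an even connection $A$ with natural coefficients, such that the pair $(h,A)$ is determined to infinite order, up to equivalence, by the conformal embedding and the given connection. A trivial connection over $M$ extends trivially.
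\end{proposition}

Here natural expressions may also involve the curvature of the given connection and its covariant derivatives. The following lemma explains how an infinite-order metric is used. It provides a conformal substitute for the exponential map.

\begin{lemma}\label{exp}
Let $h$ be an even metric with conformal infinity $(\Sigma,\cc_\Sigma)$, and let $x\in\Sigma$. To each null ray $\ell\subset\ct_x$ near $\ell_x$ one can assign a point $\psi_x(\ell)\in\Sigma$ and an isometry
\[
\Pi_\ell:\ct_x\to\ct_{\psi_x(\ell)},\qquad \Pi_\ell(\ell)=\ell_{\psi_x(\ell)},
\]
with the following properties.
\begin{enumerate}[(i)]
\item $\psi_x$ is a local diffeomorphism, $\psi_x(\ell_x)=x$, and $\Pi_{\ell_x}$ is the identity.
\item The Taylor series of $\psi_x$ and $\Pi$ at $\ell_x$ depend only on the equivalence class of $h$.
\item In normal coordinates and synchronous frames for $g$ at $x$, their Taylor coefficients are universal polynomials in the curvature of $g$, the tensors $g_s$, and the covariant derivatives of these.
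\item For the hyperbolic metric, with $\ct=S^n\times\R^{n+1,1}$, both $\psi_x$ and $\Pi_\ell$ are identity maps.
\end{enumerate}
An even connection on $\cv$ gives isomorphisms $\cv_x\to\cv_{\psi_x(\ell)}$ with the analogous properties.
\end{lemma}

Proposition~\ref{conn} and Lemma~\ref{exp} are proved in Section~\ref{proofs}.

\section{Conformally invariant powers of the Laplacian}

Throughout this section $n$ is even.

\subsection{Existence}
Given a M\"obius structure $\mm$, we apply the construction of Graham and Zworski~\cite{GZ} to the metric $h$ of Theorem~\ref{extend}. In normal form,
\[
\Delta=(r\partial_r)^2-n\,r\partial_r+\tfrac12(r\tr g_r')\,r\partial_r+r^2\Delta_{g_r}.
\]
Consider the equation
\[
\big(\Delta+\tfrac{n^2}4-k^2\big)v=0,\qquad v=r^{n/2-k}(f_0+r^2f_1+r^4f_2+\cdots),\quad f_0=f .
\]
Its coefficient of $r^{n/2-k+2j}$ reads $4j(k-j)f_j=\bar\Delta f_{j-1}+\cdots$, where the omitted terms involve $f_0,\dots,f_{j-1}$. This determines $f_1,\dots,f_{k-1}$. At $j=k$ the right hand side is an obstruction. We define $P^{\mm}_{2k}f$ to be this obstruction multiplied by $4^{k-1}((k-1)!)^2$, so that $P^\mm_{2k}=\bar\Delta^k+\cdots$.

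\begin{proof}[Proof of Corollary~\ref{powers}]
Take $\mm$ from Theorem~\ref{induced}. The operator is natural by the recursion. It is conformally invariant because the formal problem is preserved by equivalences. It involves only $g,g_2,\dots,g_{2k-2}$ and $\tr g_{2k}$. For $k\leq n/2$ these are the Fefferman--Graham coefficients, so it is the operator of~\cite{GJMS}; see~\cite{GZ}.

For self-adjointness, let $f,f'$ be compactly supported. They extend to formal solutions $v,v'$ once logarithms are allowed. The first logarithmic term of $v$ is a nonzero universal multiple of $r^{n/2+k}\log r\,P_{2k}f$. By Green's formula,
\[
\int_\Sigma\big(v\,r\partial_rv'-v'\,r\partial_rv\big)\,r^{-n}\,d\mathrm{Vol}(g_r)
\]
is independent of $r$. Its coefficient of $\log r$ is a nonzero multiple of $\int_\Sigma(fP_{2k}f'-f'P_{2k}f)$, which therefore vanishes.
\end{proof}

Take $2k=n+2$ and change $\kappa$ by $\dot\kappa$. The coefficients of $\Delta$ first change at order $r^{n+2}$, so $f_1,\dots,f_{k-1}$ are unaffected. The only new term in the obstruction with two derivatives of $f$ comes from $r^2\Delta_{g_r}$. Thus
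\begin{equation}\label{shift}
P^{\mm+\dot\kappa}_{n+2}-P^{\mm}_{n+2}=-c_n\,\dot\kappa^{ab}\bn_a\bn_b+(\text{order}\leq1),\qquad c_n:=2^n\big(\tfrac n2!\big)^2 .
\end{equation}
For $n=4$ we have $c_n=64$, so $-4\kappa$ takes the place of the singular tensor $B/(n-4)$ in~\eqref{P6}.

\subsection{Necessity of the extra data}

\begin{proof}[Proof of Theorem~\ref{equiv}(ii)]
Choose an auxiliary M\"obius structure $\mm_0$, and apply Lemma~\ref{exp} to its metric. For $y=\psi_x(\ell)$ put
\[
\sigma(y,x):=-\langle X_y,\Pi_\ell X_x\rangle .
\]
This is a density of weight one in each variable, defined to infinite order along the diagonal. On Euclidean space it equals $\frac12|y-x|^2$. In normal coordinates $\xi$ for $g$ at $x$, its Taylor coefficient of order $m$ is natural in $g$ and $\kappa$, and has degree $m-2$ by scaling. Since $\kappa$ has degree $n$, the expansion
\[
\sigma=\tfrac12|\xi|^2+\cdots\quad\text{modulo } O(|\xi|^{n+2})
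\]
depends only on the conformal structure.

Let $\dot g$ be a compactly supported trace-free variation of $g$. Write $\dot\sigma$ for the resulting variation of this truncated expansion, with $\sigma$ regarded as a function by means of the varying metric. Rescaling $g$ and $\dot g$ by $\Omega^2$ multiplies $\dot\sigma$ by $\Omega(x)\Omega(y)$. Also $\dot\sigma=\frac12\dot g(\xi,\xi)+O(|\xi|^3)$.

Let $R:\Gamma(\ce\Sigma[1])\to\Gamma(\ce\Sigma[-n-1])$ be a linear differential operator of order at most $n+1$. Then $R_y\dot\sigma(y,x)|_{y=x}$ is a well-defined density of weight $-n$, given by a linear differential operator acting on $\dot g$. Integration by parts defines $\Theta(R)\in\Gamma(\odot^2_\circ T^*\Sigma[2-n])$ by
\[
\int_\Sigma R_y\dot\sigma(y,x)\big|_{y=x}=\int_\Sigma\Theta(R)^{ab}\,\dot g_{ab}.
\]
The map $\Theta$ is linear, local, natural and conformally invariant, and it is independent of $\mm_0$. If $R=t^{ab}\bn_a\bn_b+(\text{order}\leq1)$ with $t$ symmetric and trace-free, then $\Theta(R)=t$.

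Given an operator $\mathsf P$ as in the theorem, the difference $\mathsf P-P^{\mm_0}_{n+2}$ has order at most $n+1$. Set
\[
\mm(\mathsf P):=\mm_0-c_n^{-1}\,\Theta\big(\mathsf P-P^{\mm_0}_{n+2}\big).
\]
By~\eqref{shift} this does not depend on $\mm_0$. Choosing $\mm_0$ to have $\kappa=0$ in a given scale yields a universal local formula. Finally $\mm(P^{\mm}_{n+2})=\mm$, so the flat operator gives the standard structure.
\end{proof}

\begin{proposition}\label{sharp}
Let $n\geq4$ be even, $d>n$ and $k>n/2$. No extrinsically-coupled curved analog of $\Delta^k$ depends only on the $(n-1)$-jet of the metric of $M$ along $\Sigma$.
\end{proposition}

\begin{proof}
Suppose that one does. Given $(\Sigma,g)$, let $g_r$ be the Fefferman--Graham series truncated after $r^{n-2}$, and let $h_g$ be the metric~\eqref{normal}. Near $y=0$ in $\Sigma\times\R^{d-n}$ consider the smooth metric
\[
\gamma_g:=|dy|^2+g_{|y|}=r^2\big(h_g+g_{S^{d-n-1}}\big),\qquad r=|y| .
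\]
If $\hat g$ is conformal to $g$, then by Theorem~\ref{FGthm} an equivalence~\eqref{diffeo} pulls $h_{\hat g}$ back to $h_g+O(r^n)$. We may take it polynomial in $r$ in local coordinates. The local diffeomorphism
\[
(x,y)\longmapsto\big(x'(x,|y|^2),\,a(x,|y|^2)\,y\big)
\]
fixes $\Sigma$ and pulls $\gamma_{\hat g}$ back to $a^2\gamma_g+O(|y|^n)$.

Evaluating the supposed operator on $\gamma_g$ therefore gives an intrinsic, natural, conformally invariant operator. It equals $\bar\Delta^k$ for flat $g$, so by scaling it always has this principal part. After averaging over orientations if necessary, this contradicts the theorem of Gover and Hirachi~\cite{GH} quoted in the introduction.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{The conformal exponential map}

\begin{proof}[Proof of Lemma~\ref{exp}]
Put $h$ in normal form. By Borel's lemma, realize $g_r$ as a smooth family in $\rho=-r^2/2$, for $\rho$ of either sign. The ambient metric on $\R_+\times\Sigma\times\R$, near $\rho=0$, is
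\[
\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_r=(rt)^2h-d(rt)^2 .
\]
An equivalence~\eqref{diffeo} lifts to the dilation-equivariant formal isometry $(t,x,\rho)\mapsto(t/a,x',a^2\rho)$, which is the identity on the cone $\mathcal Q=\{\rho=0\}$ when this is identified with the bundle of metrics in $\cc_\Sigma$.

The vector field $X=t\partial_t$ generates dilations $\delta_\lambda$. It satisfies $\mathcal L_X\tilde g=2\tilde g$ and $\tilde g(X,\cdot)=d(\rho t^2)$, so
\[
\tilde\nabla X=\mathrm{id}.
\]
Consequently the curvature $\tilde R$ vanishes when $X$ is inserted in any slot, and $d\delta_\lambda$ is $\lambda$ times parallel transport along the dilation orbits. The cone $\mathcal Q$ is the zero set of $\tilde g(X,X)=2\rho t^2$. The fiber $\ct_x$ is the ambient tangent space at any $z\in\mathcal Q$ over $x$, with different choices of $z$ identified by parallel transport. The ray $\ell_x$ is spanned by $X_z$; see~\cite{CG}.

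Fix such a $z$. For a tangent vector $w$ at $z$ close to $X_z$, consider the geodesic
\[
\gamma_w(\tau):=\exp_z\big(\tau(w-X_z)\big),\qquad 0\leq\tau\leq1 ,
\]
and let $\Pi^\tau_w$ be parallel transport along it. Since $\tilde\nabla_{\dot\gamma_w}X=\dot\gamma_w$,
\begin{equation}\label{X}
X_{\gamma_w(\tau)}=\Pi_w^\tau\big(X_z+\tau(w-X_z)\big).
\end{equation}
In particular $\Pi_w^1w=X_{\gamma_w(1)}$. So the local diffeomorphism $w\mapsto\gamma_w(1)$ takes the null cone to $\mathcal Q$.

Now vary $w$ in the direction $w$. By~\eqref{X}, the vector field
\[
J(\tau):=\tau\,\Pi^\tau_ww=\tau\big(X+(1-\tau)\dot\gamma_w\big)
\]
satisfies $J''=0$ and $\tilde R(J,\dot\gamma_w)=0$. It is therefore the Jacobi field of this variation, and $J(1)=X$. Hence
\[
\gamma_{\lambda w}(1)=\delta_\lambda\gamma_w(1).
\]
The covariant variation of $\Pi^1_w$ is an integral of $\tilde R(J,\dot\gamma_w)$, and so vanishes. Thus $\Pi^1_{\lambda w}$ is $\Pi^1_w$ followed by parallel transport along the dilation orbit.

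It follows that, for null $w$, the point of $\Sigma$ under $\gamma_w(1)$ and the map of tractor fibers induced by $\Pi^1_w$ depend only on the ray $\ell$ through $w$. These are $\psi_x(\ell)$ and $\Pi_\ell$.

A dilation is a homothety preserving $X$, so it carries the construction based at $z$ to that based at $\delta_\lambda z$. Its differential acts on every tractor fiber as the scalar $\lambda$. Hence $\psi_x$ and $\Pi_\ell$ do not depend on $z$.

Property (i) is now clear. The Taylor series involved depend only on the formal isometry class of $\tilde g$ along $\mathcal Q$, which gives (ii). In normal coordinates for $g$, the Taylor coefficients of $\tilde g$ at $(1,x,0)$ are universal polynomials of the kind described in (iii), and the constant term is a fixed nondegenerate form. The equations for geodesics and parallel transport then give (iii). For hyperbolic $h$, the ambient space is Minkowski space with position vector $X$, and $\gamma_w(1)=w$. This gives (iv).

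Finally, an even connection is a formal connection in the variables $(x,\rho)$. Realize it smoothly, pull it back to the ambient space, and use parallel transport along $\gamma_w$. Its curvature vanishes on insertion of $X$, so the same argument applies.
\end{proof}

\subsection{Continuation of connections}

\begin{proof}[Proof of Proposition~\ref{conn}]
We first work with an arbitrary even metric whose conformal infinity has dimension $m$. For an even connection $A$ with curvature $\Omega_A$, let $J:=d_A^*\Omega_A$. Then $d_A^*J=0$. Since $(\Omega_A)_{ij}=O(r^2)$ and $(\Omega_A)_{0j}=O(r^3)$, Equation~\eqref{frame} gives $J=O(r^3)$. For an endomorphism-valued one-form $b=O(r^s)$ it also gives
\begin{align}
d_A^*b&=-(r\partial_r-m)b_0-r\,\bn^ib_i+O(r^{s+2}),\label{codiff}\\
d_A^*d_Ab&=-(s-1)(s-m+1)\,b+O(r^{s+1})\qquad\text{if } b_0=0 .\label{maxwell}
\end{align}

Suppose that $J=O(r^s)$, where $s\geq3$ is odd and $s\neq m-1$. Then the replacement
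\begin{equation}\label{step}
A\longmapsto A+\frac{J}{(s-1)(s-m+1)}
\end{equation}
makes $J=O(r^{s+1})$ by~\eqref{maxwell} and parity. Equation~\eqref{codiff} improves this to $J=O(r^{s+2})$. In radial gauge, $A=A_0+r^2A_2+\cdots$, Equation~\eqref{maxwell} shows that this condition determines $A_{s-1}$ uniquely and naturally. If $n$ is odd, we take $m=n$. No odd $s$ is then excluded, and the proposition follows.

Let $n$ be even. Given a connection over $M$, first take $m=d$ and the metric $h_M$. Since $n<d$, the steps with $s\leq n-1$ are all allowed. They give an even connection on $M\times\R$ that is determined up to gauge modulo $O(r^{n+1})$, and we restrict it to $Y$. In the case of $N\Sigma[-1]$ we use the normal connection of $Y$ instead. In both cases, the ambiguities in $h_M$ and $Y$ change the connection on $Y$ only by $O(r^{n+1})$.

Now take $m=n$, and choose $h$ in its equivalence class so that $h=\mathsf N(h_Y)+O(r^{n+1})$. Apply~\eqref{step} for the odd $s$ with $3\leq s\leq n-3$. The resulting connection is still determined up to gauge modulo $O(r^{n+1})$, and it has $J=O(r^{n-1})$. In particular its coefficients $A_0,\dots,A_{n-2}$ are determined in each normal form.

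To continue, let $K$ be the gradient of $\frac12\int\tr(J_aJ^a)$. It equals $d_A^*d_AJ$ plus a term bilinear in $\Omega_A$ and $J$, and gauge invariance gives $d_A^*K=0$. Write $J_i=r^{n-1}j_i+O(r^{n+1})$. By~\eqref{maxwell} and parity, $K_i=O(r^{n+1})$. The coefficient of $r^n$ in $K_0$ is a multiple of $\bn^ij_i$, because $(d_AJ)_{0i}=(n-2)r^{n-1}j_i+O(r^{n+1})$. This coefficient vanishes by~\eqref{codiff} and $d_A^*J=0$. Thus $K=O(r^{n+1})$.

Suppose that $K=O(r^s)$ with $s\geq n+1$ odd. The coefficient $A_{s-1}$ enters $K_i$ at order $r^s$ with the nonzero factor $(s-1)^2(s-n+1)^2$. So exactly one choice makes $K=O(r^{s+1})$, and then $K=O(r^{s+2})$ by~\eqref{codiff}. Hence the covariant equation $K=0$ has a unique solution in radial gauge with the given coefficients $A_0,\dots,A_{n-2}$. This is the required connection. Every step is natural and preserves trivial connections.
\end{proof}

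\subsection{Proofs of Theorems~\ref{main} and~\ref{equiv}(i), and Corollary~\ref{actions}}

\begin{proof}[Proof of Theorem~\ref{equiv}(i)]
Let $D$ be a flat operator from $G\times_P\mathbb E$ to $G\times_P\mathbb F$. We view it as a map on $P$-equivariant functions on $G$ that commutes with left translations. Apply Lemma~\ref{exp} to the metric of Theorem~\ref{extend}. For a frame $u\in\cp$ over $x$, and $b\in G$ with $b\ell_0$ near $\ell_0$, set
\[
\Phi_u(b):=\Pi_{ub\ell_0}\circ u\circ b\ \in\ \cp .
\]
For $p\in P$ we have
\begin{equation}\label{Phi}
\Phi_u(1)=u,\qquad \Phi_u(bp)=\Phi_u(b)\,p,\qquad \Phi_{up}(b)=\Phi_u(pb).
\end{equation}
In the spin case, $\Phi_u$ lifts uniquely to a map with these properties.

Let $f:\cp\to\mathbb E$ be equivariant. By~\eqref{Phi}, $f\circ\Phi_u$ is the germ of a section over $S^n$. We may therefore define
\begin{equation}\label{transfer}
(\mathcal Df)(u):=D(f\circ\Phi_u)(1).
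\end{equation}
By~\eqref{Phi} and the invariance of $D$,
\[
(\mathcal Df)(up)=D(f\circ\Phi_u)(p)=p^{-1}\cdot(\mathcal Df)(u).
\]
So $\mathcal Df$ is a section of $\cp\times_P\mathbb F$. By Lemma~\ref{exp}(ii), it depends only on $f$, the conformal structure and the M\"obius structure.

Choose $g\in\cc_\Sigma$, and let $u$ be the frame determined by an orthonormal frame at $x$. By Lemma~\ref{exp}(iii) and Theorem~\ref{extend}, the right hand side of~\eqref{transfer} is a universal polynomial in the curvature of $g$, in $\kappa$, in $f$, and in finitely many of their covariant derivatives. It is equivariant under changes of orthonormal frame. Hence $\mathcal D$ is a differential operator natural in $g$ and $\kappa$.

For the standard structure on $S^n$ we have $\cp=G$, and $\Phi_u(b)=ub$ by Lemma~\ref{exp}(iv). Thus $\mathcal D=D$ in that case.
\end{proof}

Note that~\eqref{transfer} preserves linearity and multilinearity. If $D$ is linear and acts between irreducible bundles, then by scaling every term of $\mathcal D$ containing curvature or $\kappa$ has lower order than $D$. So $\mathcal D$ and $D$ have the same principal symbol.

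\begin{proof}[Proof of Theorem~\ref{main}]
For even $n$, apply Theorem~\ref{equiv}(i) to the M\"obius structure of Theorem~\ref{induced}. The resulting operator is natural and conformally invariant. It equals $D$ for a round sphere by Theorem~\ref{ambient}(iii). Its coefficients involve only the intrinsic geometry and tangential derivatives of $\kappa$, so they depend only on the $n$-jet of the metric of $M$ along $\Sigma$. For odd $n$, use~\eqref{transfer} with the even Einstein metric of $(\Sigma,\cc_\Sigma)$ given by Theorem~\ref{FGthm}.

Suppose that $D$ is linear and that $f$ takes values in $(\cp\times_P\mathbb E)\otimes\cv$. By Proposition~\ref{conn} and the last statement of Lemma~\ref{exp}, we may regard $f\circ\Phi_u$ as taking values in $\mathbb E\otimes\cv_x$. Replace $D$ by $D\otimes\mathrm{id}_{\cv_x}$ in~\eqref{transfer}. The identification of nearby fibers with $\cv_x$ does not depend on $u$, so the preceding proof applies unchanged. For a trivial connection, the twisted operator is $\mathcal D$ acting componentwise.
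\end{proof}

\begin{proof}[Proof of Corollary~\ref{actions}]
Let $S$ be such a functional, defined on compactly supported sections of a homogeneous vector bundle. Its Euler--Lagrange operator is a flat operator, with values in the dual bundle tensored with $\ce S^n[-n]$. Since $G$ acts linearly on sections, each part $D_j$ of this operator that is homogeneous of degree $j$ is also a flat operator. Integrating along the segment from $0$ to $f$ gives
\[
S(f)=\sum_j\frac1{j+1}\int_{S^n}\langle f,D_jf\rangle .
\]
Replacing each $D_j$ by its curved analog from Theorem~\ref{main} gives the required functional.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S.~Alexakis, \emph{On conformally invariant differential operators}, arXiv:math/0608771.

\bibitem{BEG} T.~N. Bailey, M.~G. Eastwood and A.~R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994).

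\bibitem{BGW} S.~Blitz, A.~R. Gover and A.~Waldron, \emph{Generalized Willmore energies, $Q$-curvatures, extrinsic Paneitz operators, and extrinsic Laplacian powers}, arXiv preprint (November 2021).

\bibitem{Cal} D.~M.~J. Calderbank, \emph{M\"obius structures and two dimensional Einstein--Weyl geometry}, J. Reine Angew. Math. \textbf{504} (1998).

\bibitem{CG} A.~\v{C}ap and A.~R. Gover, \emph{Standard tractors and the conformal ambient metric construction}, Ann. Global Anal. Geom. \textbf{24} (2003).

\bibitem{CGK} J.~S. Case, C.~R. Graham and T.-M. Kuo, \emph{Extrinsic GJMS operators for submanifolds}, arXiv:2306.11294.

\bibitem{CKLTY} J.~S. Case, A.~Khaitan, Y.-J. Lin, A.~J. Tyrrell and W.~Yuan, \emph{Local and global conformal invariants of submanifolds}, arXiv:2604.08372.

\bibitem{CLY} J.~S. Case, Y.-J. Lin and W.~Yuan, \emph{Curved versions of the Ovsienko--Redou operators}, Int. Math. Res. Not. (2023).

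\bibitem{DLO} C.~Duval, P.~Lecomte and V.~Ovsienko, \emph{Conformally equivariant quantization: existence and uniqueness}, Ann. Inst. Fourier \textbf{49} (1999).

\bibitem{ES} M.~G. Eastwood and J.~Slov\'ak, \emph{Semiholonomic Verma modules}, J. Algebra \textbf{197} (1997).

\bibitem{FG} C.~Fefferman and C.~R. Graham, \emph{The Ambient Metric}, Annals of Mathematics Studies \textbf{178}, Princeton University Press, 2012.

\bibitem{GH} A.~R. Gover and K.~Hirachi, \emph{Conformally invariant powers of the Laplacian: a complete non-existence theorem}, J. Amer. Math. Soc. \textbf{17} (2004).

\bibitem{GW1} A.~R. Gover and A.~Waldron, \emph{Conformal hypersurface geometry via a boundary Loewner--Nirenberg--Yamabe problem}, Comm. Anal. Geom. \textbf{29} (2021).

\bibitem{GW2} A.~R. Gover and A.~Waldron, \emph{A calculus for conformal hypersurfaces and new higher Willmore energy functionals}, Adv. Geom. \textbf{20} (2020).

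\bibitem{Gr} C.~R. Graham, \emph{Conformally invariant powers of the Laplacian, II: Nonexistence}, J. London Math. Soc. \textbf{46} (1992).

\bibitem{GrH} C.~R. Graham and K.~Hirachi, \emph{Inhomogeneous ambient metrics}, in Symmetries and Overdetermined Systems of Partial Differential Equations, IMA Vol. Math. Appl. \textbf{144}, Springer, 2008.

\bibitem{GJMS} C.~R. Graham, R.~Jenne, L.~J. Mason and G.~A.~J. Sparling, \emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London Math. Soc. \textbf{46} (1992).

\bibitem{GR} C.~R. Graham and N.~Reichert, \emph{Higher-dimensional Willmore energies via minimal submanifold asymptotics}, Asian J. Math. \textbf{24} (2020).

\bibitem{GrW} C.~R. Graham and E.~Witten, \emph{Conformal anomaly of submanifold observables in AdS/CFT correspondence}, Nuclear Phys. B \textbf{546} (1999).

\bibitem{GZ} C.~R. Graham and M.~Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003).

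\bibitem{KM} G.~K. Karananas and A.~Monin, \emph{Weyl vs.\ conformal}, Phys. Lett. B \textbf{757} (2016).

\bibitem{LP} H.~L\"u and C.~N. Pope, \emph{Critical gravity in four dimensions}, Phys. Rev. Lett. \textbf{106} (2011).

\bibitem{OR} V.~Ovsienko and P.~Redou, \emph{Generalized transvectants--Rankin--Cohen brackets}, Lett. Math. Phys. \textbf{63} (2003).

\bibitem{PSW} E.~Parisini, K.~Skenderis and B.~Withers, \emph{The ambient space formalism}, J. High Energy Phys. (2024).

\end{thebibliography}

\end{document}
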